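# Finitely presented simple groups with trivial positive theory

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A sentence in the language of groups is *positive* if it is built from equations using ∧, ∨, ∀ and ∃. By Merzlyakov's theorem [Me], a positive sentence that holds in a non-abelian free group holds in every group. A group has *trivial positive theory* if it satisfies no other positive sentences. In such a group, every word $w\ne1$ with $w(F_2)\neq F_2$ has infinite width (see [AF]).

**Previous results.** Casals-Ruiz, Garreta, Kazachkov and de la Nuez González [CGKN] constructed uncountably many finitely generated simple groups with trivial positive theory, using a criterion for actions on trees [CGN]. Coulon, Fournier-Facio and Ho [CFH] constructed simple Tarski monsters with trivial positive theory, including some with property (T). None of these groups is finitely presented. André and Fruchter [AF] proved triviality for acylindrically hyperbolic groups, which are never simple. Caprace and Fujiwara [CF] found finitely presented simple groups with the weaker property of infinite commutator width.

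Question 1.3 of [CGKN] asks whether a finitely presented simple group can have trivial positive theory, whether the Caprace–Fujiwara groups do, and whether Burger–Mozes groups do. To my knowledge all three parts were open. We answer the first two positively.

**Theorem A.**

1. *There are infinitely many pairwise non-isomorphic finitely presented torsion-free simple groups with trivial positive theory. Each acts freely and cocompactly on a product of two trees, and is an amalgam of two finitely generated free groups over a subgroup of finite index in both.*
2. *Every Kac–Moody group over a field with irreducible, infinite, non-affine Weyl group has trivial positive theory, and so does its quotient by its centre. This covers the finitely presented simple groups of [CF], some of which have property (T).*

Both parts rest on a general criterion. Let $G$ act isometrically on a metric space with base point $o$. Following Bestvina and Fujiwara [BF1], call two loxodromic elements $f,f'$ *equivalent* if there is $R$ such that, for every $\ell$, there are $h\in G$ and $m,m'\ge\ell$ with
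$$d(ho,o)\le R,\qquad d(hf^mo,f'^{m'}o)\le R .$$
On a hyperbolic space, they are *independent* if they share no fixed point at infinity.

**Theorem B.** *A group acting on a geodesic hyperbolic space with two independent inequivalent loxodromic elements has trivial positive theory.*

No properness, acylindricity or countability is assumed. Theorem B settles the problem on WWPD elements in [CGN, §9.1] (Corollary 3.2), and gives an elementary proof of the result of [AF] quoted above.

For the third part of the question, we show that the opposite behaviour also occurs, in the setting of the Burger–Mozes simplicity theorem.

**Theorem C.** *There is a cocompact lattice in a product of two trees, whose two local actions contain the alternating groups, that has a torsion-free simple subgroup $\Lambda$ of finite index with the following property. For each $1\ne\lambda\in\Lambda$ there is $k$ such that every element of $\Lambda$ is a product of at most $k$ conjugates of $\lambda^{\pm1}$. Hence every word has finite width in $\Lambda$, and the positive theory of $\Lambda$ is non-trivial.*

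We do not decide the question for the particular lattices constructed in [BM2].

**Sources of ideas.** Section 2 adapts Merzlyakov's marking argument. The random threshold in Section 3 is in the spirit of the pigeonhole argument of Rips and Sela [RS]. Obtaining simple lattices by enlarging a non-residually-finite one is the method of [BM2], which we use in the form found in [Ra, LLM]. The doubling trick in Section 7 is modelled on the mitoses of [BDH].

## 2. Codes and formal solutions

Let $\Sigma$ consist of the letters $\alpha,\beta,\gamma,\omega$ and their barred copies. Words over $\Sigma$ are not subject to cancellation. The word $\bar U$ is obtained by reversing $U$ and exchanging barred and unbarred letters.

An *edit* inserts or deletes one letter. The *defect* of a triple of words is the least total number of edits that brings it to the form $(U\bar V,\ V\bar Z,\ U\bar Z)$.

A *code* on a group $G$ is a family of maps $W_\theta:G\to\Sigma^*$, with $\theta$ ranging over a probability space, such that:

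* **(C0)** For each $g$, the function $\theta\mapsto W_\theta(g)$ is measurable and takes finitely many values.
* **(C1)** For each non-empty word $w$ in unbarred letters with no two consecutive letters equal, there is $g$ with $W_\theta(g)=w$ for all $\theta$.
* **(C2)** There is $D$ such that, for all $g,h$, the expected defect of $(W_\theta(g),W_\theta(h),W_\theta(gh))$ is at most $D$.

**Proposition 2.1.** *A group with a code has trivial positive theory.*

*Proof.* Suppose $G$ satisfies $\forall x_1\exists y_1\cdots\forall x_n\exists y_n\,\psi$, with $\psi$ positive and quantifier-free. Every positive sentence can be put in this form. Let $F=F(x_1,\dots,x_n)$.

To a tuple in $G^{2n}$ associate the following list of pairs: $(1,1)$; the pair $(g,g^{-1})$ for each entry $g$; and the values of (prefix, next letter) for all the words in $\psi$. The length $r$ of the list depends only on $\psi$. If the tuple satisfies $\psi$, and a map $\varphi:G\to F$ satisfies $\varphi(gh)=\varphi(g)\varphi(h)$ on the listed pairs, then the image tuple satisfies $\psi$. Fix an integer $N>r(2D+3)$.

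Put $P_k=\alpha(\beta\gamma)^k\omega$ for $k\geq 1$. In any word, distinct occurrences of words $P_k$ or $\bar P_k$ are disjoint. For $i=1,\dots,n$ in turn, choose:

* distinct integers $k_{i1},\dots,k_{iN}$, larger than all earlier ones and larger than the length of $W_\theta(h_l)$ for all $\theta$ and all $l<i$;
* an element $g_i$ with $W_\theta(g_i)=P_{k_{i1}}\cdots P_{k_{iN}}$ for all $\theta$;
* a witness $h_i\in G$ for $y_i$, given $g_1,h_1,\dots,g_i$.

The resulting tuple satisfies $\psi$. By (C2) we can fix $\theta$ such that the defects of its $r$ pairs sum to at most $rD$.

For $1\le j\le N$, define $\rho_j:\Sigma^*\to F$ by reading a word from left to right, writing $x_i$ for each occurrence of $P_{k_{ij}}$ and $x_i^{-1}$ for each occurrence of $\bar P_{k_{ij}}$. Then $\rho_j(\bar U)=\rho_j(U)^{-1}$.

An edit destroys at most one occurrence and creates at most one, so it changes $\rho_j$ for at most two values of $j$. At most one occurrence straddles a concatenation, so $\rho_j(UV)=\rho_j(U)\rho_j(V)$ for all but at most one $j$. Thus, on a pair of defect $e$, the map $\varphi_j=\rho_j\circ W_\theta$ is multiplicative for all but at most $2e+3$ values of $j$.

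By the choice of $N$, some $\varphi_j$ is multiplicative on all $r$ pairs. We have $\varphi_j(g_i)=x_i$, and $w_i=\varphi_j(h_i)$ involves only $x_1,\dots,x_i$. So $\psi(x_1,w_1,\dots,x_n,w_n)$ holds in $F$, and the words $w_i$ witness the sentence in every group. ∎

## 3. Proof of Theorem B

Let $G$ act on $X$ as in Theorem B, where Gromov products satisfy $(x|z)_p\ge\min\{(x|y)_p,(y|z)_p\}-\delta$.

By [BF1, Proposition 2], there is an infinite sequence of loxodromic elements which, together with their inverses, are pairwise inequivalent. (That result is stated for graphs, and $X$ is equivariantly quasi-isometric to a graph.) Choose eight pairwise inequivalent loxodromics $f_\sigma$, $\sigma\in\Sigma$, with $f_{\bar\sigma}=f_\sigma^{-1}$.

We construct a code using two parameters. First $L$ is taken large, and then $n$ is taken large in terms of $L$. The constants $C$, $R$ and $O(1)$ are independent of both.

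### Colours

If $\tau\ne\bar\sigma$, then
$$(f_\sigma^{-i}o\,|\,f_\tau^jo)_o=O(1)\qquad(i,j\ge0).\tag{1}$$
Otherwise $f_\sigma^{-1}$ and $f_\tau$ would have the same attracting point, and so be equivalent.

An oriented geodesic segment has *colour* $\sigma$ if, for any points $q,q'$ on it in this order, there are $h\in G$ and $m\ge0$ with $d(q,ho)\le R$ and $d(q',hf_\sigma^mo)\le R$. Subsegments inherit colours.

By the Morse lemma, if the endpoints of a segment are within $O(1)$ of two points lying in order on a geodesic $[ho,hf_\sigma^mo]$, $m\ge0$, then the segment has colour $\sigma$ for large enough $R$. We use this twice below, and fix $R$ large enough for both uses. By inequivalence, there is then $\ell$ such that *a segment of length at least $\ell$ has at most one colour*.

### Markers

Fix $\varepsilon>0$ with $e^{\varepsilon\delta}\le\sqrt2$. Let $\varrho_p(x,y)$ be the infimum of $\sum_i e^{-\varepsilon(x_{i-1}|x_i)_p}$ over all chains $x=x_0,\dots,x_k=y$ with $k\ge1$. This function is symmetric, satisfies the triangle inequality, and obeys the usual visual estimate
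$$\tfrac12e^{-\varepsilon(x|y)_p}\le\varrho_p(x,y)\le e^{-\varepsilon(x|y)_p}.\tag{2}$$
For the lower bound, induct on $k$: remove a link so that each remaining part has at most half the total sum, and apply hyperbolicity twice.

A *marker* of colour $\sigma$ is a pair $\mathfrak m=(h,\sigma)\in G\times\Sigma$. Its *centre* is $p=ho$ and its *ends* are $p^\pm=hf_\sigma^{\pm n}o$. Put
$$u_{\mathfrak m}(x,y)=\max\{\varrho_p(x,p^-),\ \varrho_p(y,p^+)\}.$$
Let $\eta=e^{-\varepsilon L}$ and let $\theta$ be uniform in $(\eta,2\eta)$. The marker is *active* for $(x,y)$ if $u_{\mathfrak m}(x,y)<\theta$. Its *position* is $d(x,p)$. Note that $(h,\sigma)$ is active for $(x,y)$ exactly when $(h,\bar\sigma)$ is active for $(y,x)$.

**Lemma 3.1.** *There is $C$ such that every marker of colour $\sigma$ active for $(x,y)$ satisfies*
$$d(x,y)\le d(x,p)+d(p,y)\le d(x,y)+C.\tag{3}$$
*Moreover, any geodesic $[x,y]$ contains the interval of radius $L-C$ about the position $d(x,p)$, and this interval has colour $\sigma$.*

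*Proof.* By (2), both $(x|p^-)_p$ and $(y|p^+)_p$ exceed $L'=L-\varepsilon^{-1}\log4$. By (1), $(p^-|p^+)_p=O(1)$. For large $L$, hyperbolicity forces $(x|y)_p=O(1)$, which is (3).

Let $q^\pm\in[p,p^\pm]$ be at distance $L'$ from $p$. The points $q^-$ and $q^+$ are within $O(1)$ of $[p,x]$ and $[p,y]$ respectively. Hence they are within $O(1)$ of points of $[x,y]$ at positions $d(x,p)\pm L+O(1)$. They are also within $O(1)$ of two points lying in order on $[p^-,p^+]$. This gives the second assertion. ∎

Take $L>2C+\ell+1$. Intervals of different colours overlap in length less than $\ell$. Therefore
$$\text{positions of active markers of different colours differ by more than }C+1.\tag{4}$$

Order the markers active for $(x,y)$ by position. They form finitely many maximal monochromatic runs. Let $W_\theta(x,y)$ be the word listing the colours of these runs. Equivalently, for each integer $i\geq0$ write down the colour, if any, of the active markers with position in $[i,i+1)$, and then collapse consecutive repetitions.

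The construction is $G$-invariant. Put $W_\theta(g)=W_\theta(o,go)$. The second description shows that this is a step function of $\theta$, which gives (C0).

### Verification of (C1)

Given $w=\sigma_1\cdots\sigma_k$, put $g_0=1$ and $g_i=f_{\sigma_1}^{2n}\cdots f_{\sigma_i}^{2n}$. By (1) and the local-to-global principle for broken geodesics, for large $n$ a geodesic $[o,g_ko]$ contains points $o=q_0,\dots,q_k=g_ko$, in this order, with $d(q_i,g_io)=O(1)$. The bounds are independent of $w$. Thus $[q_{i-1},q_i]$ has colour $\sigma_i$, and its length exceeds $2\ell$ for large $n$.

The marker $(g_{i-1}f_{\sigma_i}^n,\sigma_i)$ has ends $g_{i-1}o$ and $g_io$, and its position lies in $[q_{i-1},q_i]$. For large $n$, both $(o|p^-)_p$ and $(g_ko|p^+)_p$ are at least $L$. So this marker is active for every $\theta$.

Conversely, if an active marker has position in $[q_{i-1},q_i]$, its interval from Lemma 3.1 overlaps that segment in length at least $\ell$. Its colour is therefore $\sigma_i$. Hence $W_\theta(g_k)=w$.

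### Verification of (C2)

Fix three points $x,y,z$ and put $r=(y|z)_x$. Let $I(x,y)$ be the word read from those markers active for $(x,y)$ whose position is less than $r$. Define $I$ in the same way for the other ordered pairs of vertices of this triangle.

By (3) and (4), measuring positions from $y$ reverses the order of differently coloured markers. So $\overline{I(y,x)}$ is the word read from the markers active for $(x,y)$ with $d(y,p)<d(x,y)-r$. By (3), the active markers in neither group have positions in $[r,r+C]$, so they have at most one colour.

Thus $W_\theta(x,y)$ is obtained from $I(x,y)\,\overline{I(y,x)}$ by inserting at most one letter in the middle and collapsing repetitions. This takes at most three edits.

We now compare $I(x,y)$ with $I(x,z)$. For an integer $0\le i<r$ and $\sigma\in\Sigma$, consider *all* markers of colour $\sigma$ with $i\le d(x,p)<\min\{i+1,r\}$. If there are any, let $a_{i\sigma}$ and $a'_{i\sigma}$ be the infima of $u_{\mathfrak m}(x,y)$ and $u_{\mathfrak m}(x,z)$ over them.

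Each such marker satisfies $(y|z)_p\ge r-i-1$ and $|u_{\mathfrak m}(x,y)-u_{\mathfrak m}(x,z)|\le\varrho_p(y,z)$. By (2),
$$|a_{i\sigma}-a'_{i\sigma}|\le e^{-\varepsilon(r-i-1)}.$$
The pair $(i,\sigma)$ contributes a letter to exactly one of the two uncollapsed words only if $\theta$ lies between these two numbers. Each such event costs at most two edits after collapsing. So the expected edit distance from $I(x,y)$ to $I(x,z)$ is at most
$$\frac{16}{\eta}\sum_{0\le i<r}e^{-\varepsilon(r-i-1)}\le\frac{16e^\varepsilon}{\eta(1-e^{-\varepsilon})}=:D_0 .$$

Apply these estimates to the three sides and three vertices of the triangle $(o,go,gho)$. This gives (C2) with $D=9+3D_0$. Proposition 2.1 now proves Theorem B. ∎

A loxodromic element $f$ with quasi-axis $A_f$ is *WWPD* if all translates of $A_f$ with a different pair of endpoints have uniformly bounded projections to $A_f$.

**Corollary 3.2.** *If $G$ acts on a geodesic hyperbolic space with independent loxodromics $f,k$, and $f$ is WWPD, then $G$ has trivial positive theory.*

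*Proof.* For large $m$, the element $g=f^mk^m$ is loxodromic and independent of $f$. It has a quasi-axis $A_g$, with constants independent of $m$, that fellow-travels $A_f$ for a length tending to infinity with $m$.

Suppose $g$ is equivalent to $f$. Then translates $B$ of $A_f$ fellow-travel $A_g$, and hence $gB$, for arbitrarily long distances. By WWPD, $g$ preserves the endpoint pair of some such $B$. So $B$ has the endpoints of $A_g$. For large $m$, WWPD then forces $B$ to have the endpoints of $A_f$, contradicting independence. Thus Theorem B applies. ∎

## 4. Proof of Theorem A(2)

Let $G$ be the Kac–Moody group or its central quotient, and let $W$ be its Weyl group. Then $G$ acts, preserving Weyl distance, on a building whose Davis realisation $X$ is CAT(0). The stabiliser of the standard apartment $\mathcal A$ induces $W$ on it. The apartment is convex, and for each $p\in\mathcal A$ there is a $1$-Lipschitz retraction $X\to\mathcal A$ preserving distances from $p$. See [AB] for these facts.

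A geodesic line is *contracting* if balls disjoint from it have uniformly bounded projections to it. An isometry is contracting if it has such an axis. We use the following results.

* **(K1)** [BF2, §3] For a contracting line with projection $\pi$, there is $B$ such that $d(\pi x,\pi y)\ge B$ implies that $[x,y]$ passes within $B$ of $\pi x$ and then of $\pi y$.
* **(K2)** [CF, §§2, 4] The group $W$ contains contracting isometries $w_1,w_2$ of $\mathcal A$ such that no non-trivial power of $w_1$ is conjugate to a power of $w_2$.
* **(K3)** [CF, Theorem 5.1] A hyperbolic automorphism of $X$ whose axis bounds no flat half-plane is contracting.
* **(K4)** [PSZ] There is an $\mathrm{Isom}(X)$-equivariant, coarsely Lipschitz map $\kappa$ from $X$ to a geodesic hyperbolic space $Y$, the injective hull of the curtain model. It sends geodesics to uniform unparametrised quasi-geodesics, and contracting isometries act loxodromically on $Y$.

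Lift $w_1,w_2$ to elements $g_1,g_2\in G$ stabilising $\mathcal A$.

*The $g_i$ are contracting in $X$.* Suppose an axis $A\subset\mathcal A$ of $g_i$ bounds a flat half-plane. Fix $p\in A$. Let $x$ be the point of the half-plane at height $r$ above $p$, and let $y_\pm\in A$ be the points at distance $r$ from $p$. Retracting gives $x'\in\mathcal A$ with $d(x',p)=r$ and $d(x',y_\pm)\le\sqrt2\,r$.

Choose $y\in\{y_+,y_-\}$ so that $p$ lies between $\pi x'$ and $y$. For large $r$, (K1) in $\mathcal A$ gives
$$d(x',y)\ge d(x',\pi x')+d(\pi x',y)-2B\ge2r-2B,$$
a contradiction. Now apply (K3).

*No $g_1^{\pm1}$ is equivalent in $X$ to $g_2^{\pm1}$.* Moving two chambers a bounded distance multiplies their Weyl distance on both sides by elements of bounded length. An equivalence would therefore give $w_2^{m'}=aw_1^mb$ for infinitely many $m$, with $a,b$ in a fixed finite set. Two such equations with the same $(a,b)$ give $w_2^{m_1'-m_2'}=aw_1^{m_1-m_2}a^{-1}$, contradicting (K2).

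*Contracting elements $f,f'$ that are equivalent in $Y$ are equivalent in $X$.* Let $\pi$ be the projection to an axis of $f'$. This axis embeds quasi-isometrically in $Y$. So, by (K1) and (K4), a bound on $d_Y(\kappa x,\kappa y)$ gives a bound on $d(\pi x,\pi y)$.

Let $h,m,m'$ witness equivalence in $Y$. Then the endpoints of $[ho,hf^mo]$ project uniformly close to $o$ and $f'^{m'}o$. By (K1), this geodesic passes uniformly close to these two points, in order. Hence there are $i<j$ with $hf^io$ uniformly close to $o$ and $hf^jo$ uniformly close to $f'^{m'}o$. The elements $hf^i$ witness equivalence in $X$.

Thus $g_1,g_2$ are loxodromic on $Y$, and no $g_1^{\pm1}$ is equivalent there to $g_2^{\pm1}$. In particular they are independent, and Theorem B applies.

Finally, suppose $W$ is also $2$-spherical and the field is finite and large enough. Then the simply connected Kac–Moody group modulo its centre is finitely presented, simple and has property (T); see [CR]. ∎

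## 5. Lattices in products of trees

We follow [Ra, LLM]. A *system* $(S,T)$ consists of two finite alphabets and a partition of $S\times T$ into *rectangles* $\{s,s'\}\times\{t,t'\}$, where $s=s'$ and $t=t'$ are allowed. Its group $\Gamma$ is generated by the involutions $S\sqcup T$, with the relation $st=t's'$ for each rectangle. Each $t$ defines a permutation $\tau_t:s\mapsto s'$ of $S$. These permutations generate the *local action* on $S$. Everything below is symmetric in $S$ and $T$.

Let $\mathcal T_S$ be the tree of reduced words over $S$, with edges labelled by $S$. The group $\Gamma=\langle S\rangle\langle T\rangle$ acts simply transitively on the vertices of $\mathcal T_S\times\mathcal T_T$. The elements of even length in each alphabet form a torsion-free subgroup $\Gamma^+$ of index $4$.

On $\mathcal T_S$, the group $\langle S\rangle$ acts by left multiplication and $\langle T\rangle$ is the stabiliser of the origin. For a word $w$ over $S$, the relations rewrite $tw$, letter by letter, as $w't'$. If $w$ is reduced, then $t$ maps the vertex $w$ to $w'$, and its *local permutation* of the labels at $w$ is $\tau_{t'}$. For any fixed word $w$, the map $t\mapsto t'$ is a permutation of $T$.

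A *subsystem* is a pair $(S',T')$ such that $S'\times T'$ is a union of rectangles. Its group embeds in $\Gamma$. A letter $t$ *acts plainly* on $S'\subset S$ by $\tau$ if the sets $\{s,\tau s\}\times\{t\}$, $s\in S'$, are rectangles. In that case $tst=\tau(s)$ for $s\in S'$. When we define a system, all unmentioned cells are singleton rectangles.

For $F\le\mathrm{Sym}(S)$, let $U(F)\le\mathrm{Aut}(\mathcal T_S)$ consist of the automorphisms whose local permutations all lie in $F$. We use the following results.

* **(T1)** [Ra, Theorem 5.5; see also LLM] There is a system $(S_\Delta,T_\Delta)$ with $|S_\Delta|=4$ and $|T_\Delta|=5$ whose group $\Delta$ has finite residual $\Delta^+$. The finite residual is the intersection of all finite-index subgroups.
* **(T2)** [BM2, Proposition 1.2] If one projection of $\Gamma$ is discrete, then both are, and $\Gamma$ is virtually a product of free groups. Otherwise $\Gamma$ is called *irreducible*.
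* **(T3)** [BM1, Propositions 3.1.2, 3.3.1, 3.3.2] Suppose $\Gamma$ is irreducible, $|S|\ge6$, and the local action contains $\mathrm{Alt}(S)$. Then $\langle T\rangle$ is transitive on each sphere about the origin of $\mathcal T_S$. Also, the closure of the projection of $\Gamma$ to $\mathrm{Aut}(\mathcal T_S)$ has a closed, cocompact, topologically simple normal subgroup.
* **(T4)** [BM1, Proposition 3.2.1] If $F$ is transitive and generated by its point stabilisers, then $U(F)$ has a closed, simple, edge-transitive subgroup of index $2$.
* **(T5)** [BS] Let $G_1,G_2$ be non-discrete, compactly generated, totally disconnected locally compact groups in which every non-trivial closed normal subgroup is cocompact. Then every non-trivial normal subgroup of a cocompact lattice in $G_1\times G_2$ with dense projections has finite index.

**Lemma 5.1.** *Suppose $(S,T)$ contains $(S_\Delta,T_\Delta)$, and the closure of each projection is as in (T3) or (T4). Then the finite residual $\Lambda$ of $\Gamma$ is simple, has finite index, and satisfies $\Delta^+\le\Lambda\le\Gamma^+$.*

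*Proof.* The inclusions follow from (T1). In particular $\Gamma$ is not residually finite, so it is irreducible.

Each closure has a cocompact, topologically simple normal subgroup $M$. An automorphism of the tree centralising $M$ has bounded displacement, so it is trivial. Every closed finite-index subgroup $H$ of the closure contains $M$. A non-trivial closed normal subgroup of $H$ cannot centralise $M$, so it contains $M$.

Thus (T5) applies to every finite-index subgroup of $\Gamma$. Applied to $\Gamma$, it shows that $\Lambda$ has finite index. Then $\Lambda$ has no proper finite-index subgroups, and (T5) applied to $\Lambda$ shows that it is simple. ∎

Call a system *$F$-full to radius $n$* if all $\tau_t$ lie in $F$, and $\langle T\rangle$ induces the same group on the $n$-ball about the origin as the stabiliser of the origin in $U(F)$ does. Call it *$F$-full* if this holds for all $n$. The projection of $\Gamma$ is then dense in $U(F)$.

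The next lemma is a version of [BM1, Proposition 3.3.1] that needs no transitivity. It uses the following standard fact, proved by taking iterated commutators:

(∗) *A subgroup of a finite product of perfect groups that surjects onto each pair of factors is the whole product.*

**Lemma 5.2.** *Suppose each point stabiliser of $F$ is perfect and fixes only one point. Then a system that is $F$-full to radius $2$ is $F$-full.*

*Proof.* Assume fullness to radius $n\ge2$. By vertex-transitivity, the corresponding statement holds for $\Gamma$ at every vertex. Let $K\le\Gamma$ be the pointwise stabiliser of a ball $B(x,n)$.

For $z$ at distance $n$ from $x$, let $F_z\le F$ be the stabiliser of the label of the edge from $z$ towards $x$. Let $\pi_z:K\to F_z$ give the local permutation at $z$. We must show that $K\to\prod_zF_z$ is onto. By (∗), it suffices to treat pairs.

Fix $z$, and let $x'$ be the neighbour of $x$ towards $z$. Let $Y$ consist of $x'$ and its descendants in $B(x,n+1)$, so that $Y\subset B(x',n)$. By induction, $\Gamma$ contains:

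* for each $\tau\in F_z$, an element $g_\tau$ whose only effect on $B(x',n)$ is to permute the children of $z$ by $\tau$;
* an element $k$ with $kz\ne z$ whose only effect on $B(x,n)$ is to permute $z$ and its siblings.

Their supports in $B(x,n)$ are disjoint, so $c_\tau=g_\tau kg_\tau^{-1}k^{-1}$ lies in $K$. On $Y$, the element $kg_\tau^{-1}k^{-1}$ moves only children of $kz$. Hence $[c_\tau,g_{\tau'}]\in K$ acts on $Y$ as $g_{[\tau,\tau']}$ does.

Let $K_z\trianglelefteq K$ consist of the elements that, within $Y$, move only children of $z$. Since $F_z$ is perfect, $\pi_z(K_z)=F_z$. As $z$ was arbitrary, every $\pi_y$ is onto, and pairs within $Y$ are settled.

Now let $y\notin Y$ be at distance $n$ from $x$. The element $k$ fixes $y$ and conjugates $K_z$ to $K_{kz}$. Since $\pi_y(K_z)$ is normal in $F_y$, it equals $\pi_y(K_{kz})$. So $[K_z,K_z]$ and $[K_z,K_{kz}]$ have the same image under $\pi_y$. Their images under $\pi_z$ are $F_z$ and $1$. Therefore $\pi_z(\ker\pi_y)=F_z$, as required. ∎

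## 6. Proof of Theorem A(1)

We build a simple lattice in which one local action is primitive but not $2$-transitive.

**The system.** Let $Q=\mathrm{Alt}(m)$ with $m$ large, and let $S$ be the underlying set of $Q$. Let $F=Q\times Q$ act on $S$ by $(q,q')s=qsq'^{-1}$. This action is primitive, with point stabilisers isomorphic to $Q$. So $F$ satisfies the hypotheses of Lemma 5.2 and (T4).

The pairs $(q,q')$ of conjugate involutions generate a normal subgroup contained in neither factor, so they generate $F$. Choose a generating set $\{\tau_t:t\in T_1\}$ of such pairs with $|T_1|\le\log_2|F|\le2m\log_2m$.

Identify $S_\Delta$ with the four $3$-cycles $(i,m-1,m)$, $1\le i\le4$. For $t\in T_\Delta$, extend its permutation of $\{1,2,3,4\}$ to an element $q\in\mathrm{Alt}(6)$ with $q^2=1$, and put $\tau_t=(q,q)$. This extends the action of $t$ on $S_\Delta$.

The fixed set of each $\tau_t$ is a coset of the centraliser of an element of order at most $2$. It therefore has at least $2^{\lfloor m/2\rfloor-1}$ points. For large $m$, we can choose distinct points $s_t\in S\setminus S_\Delta$ with $\tau_ts_t=s_t$, one for each $t\in T_\Delta\sqcup T_1$.

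Let $T=T_\Delta\sqcup T_1\sqcup\{t_0\}$. Take the rectangles of $\Delta$ and the rectangles $\{s_t\}\times\{t_0,t\}$. On its remaining cells, let each $t\ne t_0$ act plainly by $\tau_t$.

The local action on $S$ is $F$. The letter $s_t$ induces the transposition $(t_0\ t)$, so the local action on $T$ is $\mathrm{Sym}(T)$.

**The system is $F$-full.** Let $K\le\Gamma$ be the pointwise stabiliser of the $1$-ball about the origin of $\mathcal T_S$. Let $\pi_s:K\to F_s$ give the local permutation at the vertex $s$. Then $t_0\in K$, with $\pi_{s_t}(t_0)=\tau_t$, and $\pi_s(t_0)=1$ for $s\in S_\Delta$.

The stabiliser of the edge from the origin to $s$ normalises $K$ and induces $F_s$ at $s$. So $\pi_s(K)$ is normal in the simple group $F_s$. It is non-trivial for some $s$, hence for all $s$ by transitivity. Thus every $\pi_s$ is onto.

The equivalence relation $\ker\pi_s=\ker\pi_{s'}$ on $S$ is $F$-invariant, and $t_0$ shows that it has more than one class. By primitivity, the kernels are pairwise distinct. Goursat's lemma and (∗) give fullness to radius $2$, and Lemma 5.2 applies.

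**The simple group.** Lemma 5.1 gives a torsion-free simple subgroup $\Lambda$ of finite index. It acts freely and cocompactly on $\mathcal T_S\times\mathcal T_T$, so it is finitely presented. Its closure in $U(F)$ contains the subgroup in (T4). Hence $\Lambda$ acts edge-transitively and without inversions on $\mathcal T_S$. The stabilisers act freely and cocompactly on $\mathcal T_T$. This gives the amalgam decomposition.

**The positive theory.** To two adjacent edges of $\mathcal T_S$ with labels $s,s'$, assign the order of $s^{-1}s'$ in $Q$. This number is $U(F)$-invariant.

Choose letters $a,b,c\in S$ of orders $1,2,3$ in $Q$. The products $ab$ and $ac$, taken in $\Gamma$, are loxodromic. The invariant equals $2$ everywhere on the axis of $ab$, and $3$ everywhere on the axis of $ac$. So no translate of one axis shares two edges with the other. In a tree, long segments with nearby endpoints have long overlap. Hence non-trivial powers of $ab$ and $ac$ lying in $\Lambda$ are independent and inequivalent, and Theorem B applies.

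Finally, the Euler characteristic $[\Gamma:\Lambda](|S|/2-1)(|T|/2-1)$ of $\Lambda$ tends to infinity with $m$. So we obtain infinitely many isomorphism types. ∎

## 7. Proof of Theorem C

### Blocks

**Lemma 7.1.** *Let a finite set $V$ be partitioned into one or two parts of size at least $6$, with one special letter chosen in each part. Let $F$ be the product of the alternating groups of the parts. There is a system $(X,V)$, called a block, that is $F$-full on $\mathcal T_V$ and in which every non-special letter of $V$ induces the identity on $X$.*

*Proof.* For each involution of $F$, take a letter acting plainly on $V$ by it. For each special $v$ and each involution $\tau\in F_v$, take two more letters $x,x'$ and the rectangle $\{x,x'\}\times\{v\}$. On $V\setminus\{v\}$, let $x$ act plainly by the identity and $x'$ by $\tau$.

The only effect of $x$ on the $2$-ball is to permute the children of $v$ by $\tau$. Since $F$ and $F_v$ are generated by involutions, the system is full to radius $2$. Apply Lemma 5.2. ∎

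For a finite set $J$, the *inflation* $(X\times J,V)$ of a system $(X,V)$ has a rectangle $\{(x,j),(x',j)\}\times\{v,v'\}$ for each $j\in J$ and each rectangle $\{x,x'\}\times\{v,v'\}$. One can inflate $V$ in the same way.

### The system

Take disjoint sets $Z_0,Z_1,Z_2,P$ of sizes $6,3,3,6$. Put $Z=Z_0\sqcup Z_1\sqcup Z_2$ and $V=Z\sqcup P$, and fix distinct $v_1,v_2\in V$. Let $(E_0,V)$ be a block with one part and special letter in $P$. Let $E_1,E_2$ be copies of $E_0$, and put
$$E=S_\Delta\sqcup E_0\sqcup E_1\sqcup E_2,\qquad T=T_\Delta\sqcup V\sqcup V^2\sqcup\{t_e:e\in E\}.$$

For $i=1,2$, let $(\hat X_i,T\setminus Z_i)$ be a block with parts $Z\setminus Z_i$ and $T\setminus Z$, and special letters in $Z_0$ and $P$. Take a set $J$ with $|J|>|E|$, and put
$$X_i=\hat X_i\times J,\qquad S_0=X_1\sqcup X_2\sqcup\{p,p'\},\qquad S=S_0\sqcup E.$$

Write $S_\Delta=\{c_1,\dots,c_4\}$ and $T_\Delta=\{d_1,\dots,d_5\}$. The system $(S,T)$ has the following pairwise disjoint rectangles.

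1. On $S_\Delta\times T_\Delta$, use those of $\Delta$.
2. On $E_0\times V$, use the block. On $E_i\times V^2$, for $i=1,2$, use its inflation in which $E_i$ acts on the $i$-th coordinate.
3. On $X_i\times(T\setminus Z_i)$, use the inflation of $(\hat X_i,T\setminus Z_i)$.
4. For $i=1,2$, the three letters of $Z_i$ act plainly on $X_i\cup\{p,p'\}$ by three involutions generating its symmetric group.
5. On $V\cup V^2$, the letter $c_1$ acts plainly by exchanging each $v$ with $(v,v)$, and $c_2$ acts plainly by $(v_1\ v_2)$.
6. For $i=1,2$, the letter $d_i$ plainly exchanges each letter of $E_0$ with its copy in $E_i$. The letter $d_3$ plainly exchanges $p$ and $p'$.
7. For each $e\in E$, use $\{e,p\}\times\{t_e\}$.

Non-special letters act trivially in the blocks. Hence $Z_1\cup Z_2$ induces $\mathrm{Sym}(S_0)$ and fixes $E$, while $t_e$ induces $(e\ p)$. So the local action on $S$ is $\mathrm{Sym}(S)$.

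The local action on $T$ contains $\mathrm{Alt}(V)$, from $E_0$, and $\mathrm{Alt}(T\setminus Z)$, from $X_1$. These two sets cover $T$ and meet in $P$, so the local action contains $\mathrm{Alt}(T)$. By Lemma 5.1, $\Gamma$ has a torsion-free simple normal subgroup $\Lambda$ of finite index, containing all $c_ic_j$ and $d_id_j$.

The pair $(S_0,Z)$ is a subsystem with local action $\mathrm{Sym}(S_0)$. It is irreducible, because $\langle X_1\rangle$ acts with infinite image on the subtree $\mathcal T_{Z\setminus Z_1}$. By (T3), $\langle Z\rangle$ is transitive on the spheres about the origin of $\mathcal T_{S_0}$.

### Boundedness

Fix $1\ne\lambda\in\Lambda$. Let $\|\cdot\|$ be the word norm on $\Lambda$ with respect to the $\Gamma$-conjugates of $\lambda^{\pm1}$. These form finitely many $\Lambda$-classes and $\Lambda$ is simple, so it suffices to show that this norm is bounded.

The formula $\|gh^{-1}\|$ defines a bi-invariant distance on $\Gamma$, taken to be infinite between different cosets of $\Lambda$. Write $g\approx h$ when this distance is bounded independently of the words under discussion. Then $\mu g\mu^{-1}\approx g$ for each fixed $\mu\in\Lambda$.

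Call a subset of $\Gamma$ *small* if it lies within bounded distance of a finite set. Products of small sets are small. We show that $\Gamma$ is small.

*Step 1: $\langle v_1,v_2\rangle$ and $\langle p,p'\rangle$ are small.* Conjugation by $c_2c_3\in\Lambda$ inverts $z=v_1v_2$. So $z^n\approx z^{-n}$, and $z^{2n}\approx1$. For $\langle p,p'\rangle$, use $d_3d_4$.

*Step 2: $\langle V\rangle$ is small.* Let $w$ be a reduced word over $V$, and let $b$ be an alternating word in $v_1,v_2$ of the same length. By fullness, there are words $x,x'$ over $E_0$ such that rewriting gives $xw=bx'$.

Let $x_i,x_i'$ be their copies over $E_i$. Write $(u,u')$ for the word over $V^2$ with coordinate words $u,u'$. By item 2,
$$x_2x_1\,(w,w)=x_2\,(b,w)\,x_1'=(b,b)\,x_2'x_1'.$$
Conjugation by $d_id_4$ gives $x_i\approx x$ and $x_i'\approx x'$. Conjugation by $c_1c_3$ gives $(w,w)\approx w$ and $(b,b)\approx b$. Therefore
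$$xbx'=xxw\approx bx'x'=xwx'.$$
By bi-invariance, $w\approx b$. Now apply Step 1.

*Step 3: $\langle S_0\rangle$ is small.* Transitivity on the spheres of $\mathcal T_{S_0}$ gives $\langle S_0\rangle\subset\langle Z\rangle\langle p,p'\rangle\langle Z\rangle$, and $Z\subset V$.

*Step 4: $\langle T\rangle$ is small.* Put $\Pi=Z_0\cup P\subset V$. We claim that
$$\langle T\rangle\subset\langle S_0\rangle\langle\Pi\rangle\langle S_0\rangle.$$
Consider a word $utv$ over $T$, where $u$ is a reduced word over $\Pi$ and $t\notin\Pi$ is a letter. By induction on $|v|$, it suffices to find a word $ut'v'$ in the same $\langle S_0\rangle$-double coset, with $t'\in\Pi$ and $|v'|=|v|$.

Choose $i\in\{1,2\}$ with $t\notin Z_i$. Choose $t'\in\Pi$ in the same part of $T\setminus Z_i$ as $t$, and different from the last letter of $u$. By fullness, some sequence of letters of $\hat X_i$ takes the vertex $ut$ to $ut'$. We lift these letters to $X_i$ one at a time.

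Let $w$ be the current full word, initially $utv$, and let $x\in\hat X_i$ be the next letter. For each $j\in J$, rewriting gives
$$(x,j)\,w=w_j\,s_j,\qquad s_j\in S,\quad |w_j|=|w|.$$
For every $j$, the prefix of length $|u|+1$ is transformed exactly as it is by $x$. The letters $s_j$ are pairwise distinct, since pushing letters through a fixed word permutes $S$. As $|J|>|E|$, some $s_j$ lies in $S_0$. Replace $w$ by this $w_j$, which lies in the same double coset. After the last letter, the prefix is $ut'$. This proves the claim, and Steps 2 and 3 show that $\langle T\rangle$ is small.

*Step 5: $\Gamma$ is small.* By (T3) for the whole system, $\langle S\rangle\subset\langle T\rangle\langle p,p'\rangle\langle T\rangle$. Hence $\Gamma=\langle S\rangle\langle T\rangle$ is small, and the norm on $\Lambda$ is bounded.

If a word has a non-trivial value $\lambda$ in $\Lambda$, then all conjugates of $\lambda$ are values too, so the word has finite width. In particular, for some $k$, the group $\Lambda$ satisfies the positive sentence "every element is a product of $k$ commutators". This sentence fails in non-abelian free groups. ∎
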